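\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}

\begin{document}

\title{\bf A short proof of Kolokolnikov's conjecture on algebraic connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract } Kolokolnikov conjectured that $K_{2,n-2}$ has the largest algebraic connectivity among graphs with $n$ vertices and $2n-4$ edges. Three proofs appeared in 2026, each involving a long case analysis. We give a short proof, valid for all $n\geq 4$, that a graph with at most $2n-4$ edges has algebraic connectivity at most $2$. It uses only the Rayleigh principle, a test vector supported on a star, and double counting.
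\begin{flushleft}
\textbf{Keywords:} Algebraic connectivity; Laplacian matrix; test vector; double counting.
\end{flushleft}

\section{Introduction}

Graphs in this note are finite and simple. The Laplacian of a graph $G$ is the matrix $L(G)=D(G)-A(G)$, where $D(G)$ is the diagonal degree matrix and $A(G)$ is the adjacency matrix. Its second smallest eigenvalue $\alpha(G)$ is Fiedler's \emph{algebraic connectivity} \cite{F73}.

This eigenvalue controls, among other things, the speed of consensus algorithms on a network \cite{OM04}. It is therefore natural to ask how large it can be when the order $n$ and the number of edges $e(G)$ are prescribed. For trees the star is optimal \cite{GMS90}, and further cases are treated in \cite{OFT17}. The following conjecture was based on computations for small $n$.

\begin{conj}[Kolokolnikov \cite{K15}]\label{conj}
No graph with $n$ vertices and $2n-4$ edges has larger algebraic connectivity than $K_{2,n-2}$.
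\end{conj}

For $n\geq4$ we have $\alpha(K_{2,n-2})=2$, so the conjecture follows from the next theorem. Our purpose is to give a short, self-contained proof of it.

\begin{thm}[Chi, Wang and Zheng \cite{CWZ26}; see also \cite{CJKR26,ZLRL26}]\label{thm:main}
Every graph $G$ with $n\geq 4$ vertices and at most $2n-4$ edges satisfies $\alpha(G)\leq 2$.
\end{thm}

\begin{remark}
The number of edges cannot in general be raised to $2n-3$, since $\alpha(K_{3,3})=3$.
\end{remark}

Three proofs were posted in August 2026. Chi, Wang and Zheng \cite{CWZ26} decompose spanning trees of the subgraph induced by the vertices of degree at least four, bound its number of components by an orientation argument, and finish with a numerical case analysis. Cioab\u{a}, Jayarajan, Kannan and Roy \cite{CJKR26} treat $n\geq12$ with several trial vectors and an inertia argument for a Schur complement of $L(G)-2I$. The smaller orders are left to the computations in \cite{K15}. Zhu, Li, Ren and Liu \cite{ZLRL26} first treated $n\geq123$ and later all $n\geq4$. They use the irregular Moore bound for large $n$ and separate arguments for the other orders, and they report a Lean formalization.

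We borrow several ideas from this work. All three papers look for two mutually nonadjacent sets with small edge boundary, a criterion that goes back to \cite{LHGL14}. Our Claim~\ref{cl:count} is a variant of Claim~1 of \cite{CWZ26}, with a shorter proof. The independence of the vertices of degree three is also used in all three papers, and the count in our Claim~\ref{cl:32} is essentially the one in \cite{CJKR26,CWZ26}.

The main simplification is to replace one of the two sets by a star in which a leaf of degree $d$ has weight $1/(d-2)$. These weights come from completing the square in $L(G)-2I$, as is done at vertices of degree three in \cite{CJKR26}. Once leaves of degree four are allowed, with weight $1/2$, a single double count settles all $n\geq32$. The exceptional orders $8,9,14,15$ are handled by finding $4$-cycles.

\section{Preliminaries}

\subsection{Notation and terminology}

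We write $d(v)$ for the degree of a vertex $v$, and $N(v)$ and $N[v]$ for its open and closed neighborhoods. For $X\subseteq V(G)$, put $N[X]=\bigcup_{v\in X}N[v]$ and $d_X(v)=|N(v)\cap X|$. Let $e(X)$ count the edges with both ends in $X$, and let $\partial(X)$ count those with exactly one end in $X$. For a real vector $\mathbf z$ indexed by $V(G)$, define
\begin{equation}\label{eq:q}
q(\mathbf z)=\sum_{ab\in E(G)}(z_a-z_b)^2-2\sum_{a\in V(G)}z_a^2
=\sum_{a\in V(G)}(d(a)-2)z_a^2-2\sum_{ab\in E(G)}z_az_b .
\end{equation}

\subsection{The Rayleigh principle and a structural lemma}

The matrix $L(G)$ is positive semidefinite and annihilates the all-one vector, and $q$ is the quadratic form of $L(G)-2I$. The Rayleigh principle therefore gives the following, which is the only spectral fact we need.

\begin{lem}\label{lem:rayleigh}
If $q(\mathbf z)\leq0$ for some nonzero vector $\mathbf z$ whose entries sum to zero, then $\alpha(G)\leq2$.
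\end{lem}

As in \cite{CWZ26}, we call a nonempty set $Y\subseteq V(G)$ \emph{good} if $\partial(Y)\leq2|Y|$. A \emph{light star} is a pair $(v,R)$, where $R$ is a possibly empty set of neighbors of $v$, each of degree at least three, such that
\begin{equation}\label{eq:light}
\sum_{u\in R}\frac1{d(u)-2}\geq d(v)-2 .
\end{equation}
Edges inside $R$ are allowed. The \emph{reach} of the star is the set $N[\{v\}\cup R]$.

\begin{lem}\label{lem:structure}
Every graph with $n\geq4$ vertices and at most $2n-4$ edges contains a light star and a good set disjoint from its reach.
\end{lem}

\section{Proof of Theorem \ref{thm:main}}

We first deduce the theorem from Lemma~\ref{lem:structure}, which is proved in Section~\ref{sec:structure}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a light star $(v,R)$ and a good set $Y$ disjoint from its reach. Define $\mathbf x$ by $x_v=1$, $x_u=1/(d(u)-2)$ for $u\in R$, and zero elsewhere. Edges inside $R$ contribute negatively to the last expression in \eqref{eq:q}, so by \eqref{eq:light},
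\[
q(\mathbf x)\leq d(v)-2+\sum_{u\in R}\bigl((d(u)-2)x_u^2-2x_u\bigr)
=d(v)-2-\sum_{u\in R}\frac1{d(u)-2}\leq0 .
\]
The indicator vector $\mathbf y$ of $Y$ satisfies $q(\mathbf y)=\partial(Y)-2|Y|\leq0$. Choose $c$ so that the entries of $\mathbf z=\mathbf x-c\mathbf y$ sum to zero. The supports of $\mathbf x$ and $\mathbf y$ are disjoint and no edge joins them. Hence $\mathbf z\neq\mathbf 0$ and $q(\mathbf z)=q(\mathbf x)+c^2q(\mathbf y)\leq0$, and Lemma~\ref{lem:rayleigh} applies.
\end{proof}

\section{Proof of Lemma \ref{lem:structure}}\label{sec:structure}

Let $G$ be a counterexample to Lemma~\ref{lem:structure}. We begin by showing that every light star has a large reach.

\begin{claim}\label{cl:count}
The reach $W$ of any light star satisfies $e(W)\leq3|W|-n-4$ and $n\leq2|W|-3$.
\end{claim}

\begin{proof}
A component $K$ of $G-W$ is connected and is not good, so it meets
\[
e(K)+\partial(K)\geq(|K|-1)+(2|K|+1)=3|K|
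\]
edges. No edge meets two components. Thus $2n-4\geq e(W)+3(n-|W|)$, which is the first inequality. The second follows because $G[W]$ is connected, so that $e(W)\geq|W|-1$.
\end{proof}

The reach of $(v,R)$ has size at most $1+d(v)+\sum_{u\in R}(d(u)-1)$. Each column of the following table describes a star satisfying \eqref{eq:light}. The last row is the bound that Claim~\ref{cl:count} imposes if $G$ contains such a star.
\[
\begin{array}{l|cccccc}
\toprule
 & \text{(a)} & \text{(b)} & \text{(c)} & \text{(d)} & \text{(e)} & \text{(f)}\\
\midrule
d(v) & \leq2 & 3 & 4 & 4 & 5 & 5\\
\text{degrees in }R & \text{none} & 3 & 3,3 & 3,4,4 & 3,3,3 & 3,3,4,4\\
|W|\text{ is at most} & 3 & 6 & 9 & 13 & 12 & 16\\
n\text{ is at most} & 3 & 9 & 15 & 23 & 21 & 29\\
\bottomrule
\end{array}
\]
Since $n\geq4$, column (a) shows that all degrees are at least three. Let $S$, $F$ and $H$ be the sets of vertices of degree three, of degree four, and of degree at least five, respectively, and put $s=|S|$. The degrees sum to at most $4n-8$, so
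\begin{equation}\label{eq:excess}
\sum_{v\in H}(d(v)-4)\leq s-8 .
\end{equation}
In particular $n\geq s\geq8$, and $H=\varnothing$ if $s=8$.

\begin{claim}\label{cl:10}
$n\geq10$.
\end{claim}

\begin{proof}
Suppose that $n\in\{8,9\}$. Then at most one vertex lies outside $S$, and such a vertex has degree four by \eqref{eq:excess}. So some vertex $v$ has $N[v]\subseteq S$.

For each $u\in N(v)$, the star $(v,\{u\})$ is light and has reach $W=N[u]\cup N[v]$. Claim~\ref{cl:count} forces $|W|=6$, so $u$ and $v$ have no common neighbor, and it gives $e(W)\leq14-n$. Five edges of $G[W]$ meet $\{u,v\}$, and a $4$-cycle through $uv$ is determined by its edge opposite to $uv$. Hence $uv$ lies on at most $9-n$ cycles of length four.

As $v$ lies in no triangle, six edges join $N(v)$ to the $n-4$ vertices outside $N[v]$. A vertex receiving $k$ of them is opposite to $v$ on $\binom k2\geq k-1$ cycles of length four. So at least $6-(n-4)=10-n$ such cycles pass through $v$. Each uses two of the three edges at $v$, whence $2(10-n)\leq3(9-n)$. This gives $n\leq7$, a contradiction.
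\end{proof}

Column (b) now shows that $S$ is independent.

\begin{claim}\label{cl:16}
$n\geq16$.
\end{claim}

\begin{proof}
Since $S$ is independent, $24\leq3s\leq2n-4$, so $n\geq14$. If $n\leq15$, then $s=8$, $H=\varnothing$ and $|F|\leq7$. Each vertex of $S$ has three pairs of neighbors in $F$, and $24>\binom72$. Hence two distinct vertices $u,u'\in S$ have two common neighbors $v,w\in F$. The reach of the light star $(v,\{u,u'\})$ consists of $N[v]$, the vertex $w$, and the third neighbors of $u$ and $u'$. It has at most eight vertices, so Claim~\ref{cl:count} gives $n\leq13$, a contradiction.
\end{proof}

Column (c) now shows that $d_S(v)\leq1$ for all $v\in F$.

\begin{claim}\label{cl:32}
$n\geq32$.
\end{claim}

\begin{proof}
For $v\in H$ we have $d_S(v)\leq d(v)\leq1+4(d(v)-4)$. Counting the edges that leave $S$ and using \eqref{eq:excess}, we get
\[
3s=\sum_{v\in F\cup H}d_S(v)\leq(n-s)+4(s-8)=3s+n-32 .\qedhere
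\]
\end{proof}

Thus none of the stars in the table occurs in $G$. This has two consequences.

First, if $v\in F$ has a neighbor in $S$, then $d_S(v)=1$ by (c) and $d_F(v)\leq1$ by (d), so $d_H(v)\geq2$. Therefore
\begin{equation}\label{eq:F}
d_S(v)\leq\tfrac12d_H(v)\qquad\text{for all }v\in F .
\end{equation}

Second, we have
\begin{equation}\label{eq:H}
d_S(v)+\tfrac12d_F(v)\leq3(d(v)-4)\qquad\text{for all }v\in H .
\end{equation}
If $d(v)\geq6$, this holds because $d(v)\leq3(d(v)-4)$. If $d(v)=5$, then $d_S(v)\leq2$ by (e). When $d_S(v)=2$, column (f) gives $d_F(v)\leq1$, so the left side is at most $5/2$. When $d_S(v)\leq1$, the left side is at most $1+4/2=3$.

Finally, we count the edges leaving $S$ once more. Since $\sum_{v\in F}d_H(v)=\sum_{v\in H}d_F(v)$, the inequalities \eqref{eq:F}, \eqref{eq:H} and \eqref{eq:excess} give in turn
\[
3s=\sum_{v\in F\cup H}d_S(v)
\leq\sum_{v\in H}\Bigl(d_S(v)+\tfrac12d_F(v)\Bigr)
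\leq3\sum_{v\in H}(d(v)-4)\leq3s-24 .
\]
This contradiction proves Lemma~\ref{lem:structure}.\qed

\section*{Declaration for the use of AI}
This note was written by an AI system. No step of the proof depends on a computer calculation.

\end{document}
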